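\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\bigl\|\,|u|\,|w|\,\bigr\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
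\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Absence of small magic angles: a short proof]{A short proof of the absence of small magic angles for disordered tunneling potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Becker, Oltman and Vogel showed that a small random perturbation of the tunneling
potentials removes, with overwhelming probability, the flat bands of the chiral model of
twisted bilayer graphene. Their main theorem is an exponentially small lower bound on the
smallest singular value of the perturbed tunneling operator. We give a short and
elementary proof of a stronger bound, which is polynomial in the twisting angle and in
the strength of the disorder. The proof rests on the almost biorthogonality of singular
vectors belonging to different realizations of the disorder. It also shows that flat
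bands are absent almost surely.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When two sheets of graphene are twisted against each other by one of the so-called magic
angles, the bands closest to zero energy become flat \cite{BM11}. In the chiral limit of
the Bistritzer--MacDonald model they are exactly flat \cite{TKV19,BEWZ22}, and one may ask
whether this survives disorder. Signed disorder can be treated by monotonicity, see
\cite{BOV23}. A perturbation of the tunneling potentials has no sign. That case was
treated by Becker, Oltman and Vogel \cite{BOV24}, and this article gives a much shorter
proof of their main theorem.

We first recall the model. Let $\omega=\e^{2\pi i/3}$, $\Gamma=4\pi i(\Z\oplus\omega\Z)$
and $\T=\C/\Gamma$. With $h\in\,]0,1]$ proportional to the twisting angle, the chiral
Hamiltonian is
\begin{equation}\label{eq:H}
 H_{\mathrm{chiral}}=\begin{pmatrix}0&D_h\\ D_h^*&0\end{pmatrix},\qquad
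 D_h=\begin{pmatrix}\dd&U(x)\\ U(-x)&\dd\end{pmatrix},\qquad
 \dd:=2hD_{\bar x}=-2ih\,\partial_{\bar x}.
\end{equation}
The tunneling potential $U\in C^\infty(\T;\C)$ has the symmetries
\begin{equation}\label{eq:symU}
 U(x+\tfrac43\pi i\omega^j)=\bar\omega U(x),\qquad U(\omega x)=\omega U(x),\qquad
 \overline{U(\bar x)}=U(x),
\end{equation}
although our estimates do not use them. The standard example is
\begin{equation}\label{eq:BM}
 U_{\mathrm{BM}}(x)=\sum_{j=0}^2\omega^j\e^{i\Ima(x\bar\omega^j)}.
\end{equation}
For an operator $P:H^1(\T;\C^2)\to L^2(\T;\C^2)$, or for a square matrix, let
$t_1(P)=\inf_{\|u\|=1}\|Pu\|$ be the smallest singular value. The Bloch bands of
$H_{\mathrm{chiral}}$ nearest to zero are $\pm t_1(D_h-z)$, where $-z/h\in\C$ is the
quasi-momentum. The angle is \emph{magic} if they vanish for all $z$. A positive lower
bound on $t_1$ at a single $z$ therefore excludes a flat band at zero energy.

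\section{Main results}
\subsection{The random perturbation}
We use the disorder of \cite{BOV24}. Let $\wt P_1,\wt P_2$ be positive elliptic second
order differential operators on $\T$ with smooth coefficients independent of $h$. Let
$(\psi^j_n)_n$ be an orthonormal basis of $L^2(\T)$ with
$h^2\wt P_j\psi_n^j=\mu_{n,j}^2\psi_n^j$, $\mu_{n,j}\ge0$. For
$\gamma=(\alpha,\beta)\in\C^D$ and a coupling constant $\eta>0$, put
\begin{equation}\label{eq:A}
 A_\gamma=D_h+\eta Q_\gamma,\qquad
 Q_\gamma=\begin{pmatrix}0&q^1_\alpha\\-q^2_\beta&0\end{pmatrix},\qquad
 q^1_\alpha=\sum_{\mu_{n,1}\le L}\alpha_n\psi^1_n,\quad
 q^2_\beta=\sum_{\mu_{n,2}\le L}\beta_n\psi^2_n .
\end{equation}
We also write $Q_\gamma=\sum_{k=1}^D\gamma_kQ_k$. The vector $\gamma$ is random, with law
\begin{equation}\label{eq:law}
 Z^{-1}\mathbf 1_{B}(\gamma)\,\e^{\phi(\gamma)}\,d\gamma ,
\end{equation}
where $B$ is the ball $\{|\gamma|\le R\}$ of either $\R^D$ or $\C^D$, and $\phi\in C^1$.
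We fix $\kappa>0$ and assume that
\begin{equation}\label{eq:hyp}
 L_0\le L\le h^{-\kappa},\qquad R\ge1,\qquad \sup_B|\nabla\phi|\le h^{-\kappa},\qquad
 \eta RL^3\le h^5 ,
\end{equation}
where $L_0\ge1$ is a large constant depending only on $U,\wt P_1,\wt P_2$.

The parameters of \cite{BOV24} are the following. Fix $s>1$, $\epsilon\in\,]0,s-1[$,
$\nu=5/(s-1-\epsilon)$, $\kappa_3\ge2+\nu(1+\epsilon)$ and $\kappa_4\ge0$. Set
$\kappa_1=1+\nu s+\kappa_3$ and $\kappa_5=\kappa_3+\kappa_4+2+2\nu$. For
$\tau_0\in\,]0,\sqrt h]$ take\footnote{The minus sign in the exponent of $L$ is missing in
\cite[Section 2.1]{BOV24}. It is present in \cite[Proposition 5.6]{BOV24}.}
\begin{equation}\label{eq:par}
\begin{gathered}
 L=Ch^{-\nu},\qquad Ch^{-2-\nu s}\le R\le Ch^{-\kappa_3},\qquad
 |\nabla\phi|=\mO(h^{-\kappa_4}),\\
 \eta=\delta h^{\kappa_1},\qquad \delta=\tau_0h^{\kappa_1+2}/C_0 .
\end{gathered}
\end{equation}
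Then $A_\gamma$ is the operator $D_h^\delta$ of \cite{BOV24}. Since
$2\kappa_1+2-\kappa_3-3\nu\ge6$, the assumptions \eqref{eq:hyp} hold for small $h$, with
$\kappa=1+\max(\nu,\kappa_4)$.

\subsection{Absence of small magic angles}
Our basic estimate holds for every $U\in C^\infty(\T;\C)$.

\begin{thm}\label{thm1}
There are $K,h_0>0$, depending only on $U,\wt P_1,\wt P_2$ and $\kappa$, such that under
\eqref{eq:hyp}, for all $h\le h_0$, $t>0$ and $z\in\C$,
\begin{align}
 \prob\bigl(t_1(A_\gamma)\le t\bigr)&\le h^{-K}\eta^{-1}\,t,\label{eq:main0}\\
 \prob\bigl(t_1(A_\gamma-z)\le t\bigr)&\le h^{-K}\eta^{-1}\,t^{1/3}.\label{eq:mainz}
\end{align}
\end{thm}

The main theorem of \cite{BOV24} is obtained by taking $t$ exponentially small. Put
\[
 M=h^{-1}\bigl(\log\tau_0^{-1}+(\log h^{-1})^2\bigr),\qquad
 \varepsilon_0(h)=C\bigl(\log\tau_0^{-1}+(\log h^{-1})^2\bigr)(h+h^2\log h^{-1}).
\]

\begin{thm}[cf.\ {\cite[Theorem 2.2]{BOV24}}]\label{thm2}
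Assume \eqref{eq:par} and let $z\in\C$. Let $N=N(h)\ge0$ be an integer with
$N=\mO(h^{-1})$ or, more generally,
\begin{equation}\label{eq:N}
 N\log\tau_0^{-1}=\mO(M\log M).
\end{equation}
Then for $C$ large enough, $h$ small enough and all $0<\varepsilon<1$,
\begin{equation}\label{eq:BOV}
 \prob\left(t_1(D_h^\delta-z)\ge\frac{\varepsilon}{8(C\tau_0)^{N-1}}\right)
 \ge1-Ch^{-\kappa_5}\varepsilon_0(h)
 \exp\left(-\frac{h^2}{C\varepsilon_0(h)}\log\frac1\varepsilon\right).
\end{equation}
Conversely, if for some $C,C_1\ge1$ the inequality \eqref{eq:BOV} holds for all small $h$
and all $0<\varepsilon<\exp(-C_1h^{-2}\varepsilon_0(h))$, then $N$ satisfies \eqref{eq:N}.
\end{thm}

In \cite{BOV24}, $N$ is the number $N(\tau_0^2)$ of singular values of $D_h-z$ in
$[0,\tau_0]$, and the theorem is stated together with the bound
$N(\tau_0^2)=\mO(h^{-1})$. Proposition \ref{prop:N} gives a direct proof of that bound for
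a class of potentials which contains $U_{\mathrm{BM}}$ and every $U$ with non-degenerate
zeros. Some restriction is unavoidable: for certain smooth $U$ satisfying
\eqref{eq:symU}, both the bound and \eqref{eq:BOV} with $N=N(\tau_0^2)$ are false, see
Remark \ref{rem:counter}. By its converse part, Theorem \ref{thm2} gives
\cite[Theorem 2.2]{BOV24} in every case in which that statement is true.

We now compare the methods. The proof in \cite{BOV24} adapts Sj\"ostrand's work on
multiplicative random perturbations \cite{Sj09,Sj10}. Using a pseudo-differential
functional calculus and Grushin problems, it reduces the question to an $N\times N$
determinant. It constructs one potential for which this determinant is not too small, by
approximating sums of Dirac masses and lifting the singular values in $\mO(\log N)$
rounds. It then appeals to the complex analysis of \cite[Section 8]{Sj09}. The recent work
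of Bertoni \cite{Be26} on quantized tori uses the same iteration.

Here we work with the smallest singular value alone. Along a line in the parameter space,
singular vectors at different points are almost biorthogonal. A dimension count then shows
that $t_1$ is rarely small at points where its gradient in $\gamma$ is large. For $z=0$
the gradient is given by the squares of the components of a singular vector, so it is
large whenever $t_1$ is small. This proves \eqref{eq:main0}. Multiplication by a quotient
of theta functions reduces general $z$ to $z=0$.

Several ingredients are borrowed. The use of a transposition symmetry to produce squares
of singular vectors is taken from \cite{Sj09} and, for $D_h$, from \cite{BOV24}. A lower
bound on the gradient of an eigenvalue was used in place of monotonicity by Erd\H os and
Hasler \cite{EH12}, in their version of Wegner's estimate \cite{We81} for random magnetic
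fields. The theta multiplier is the one that generates the flat band in
\cite{TKV19,BEWZ22,BHZ22}. We apply a truncation of it to approximate solutions.

\subsection{Almost sure consequences}
Letting $t\to0$ in \eqref{eq:main0}, we obtain the other results of \cite{BOV24} with
probability one.

\begin{corollary}\label{cor}
Assume \eqref{eq:hyp} and $h\le h_0$. Almost surely $A_\gamma$ is invertible and has
discrete spectrum, and the Hamiltonian \eqref{eq:H} with $A_\gamma$ in place of $D_h$ has
no flat band at zero energy. Moreover, for $\Omega\Subset\C$ with Lipschitz boundary,
almost surely
\[
 \#(\Spec(A_\gamma)\cap\Omega)=\frac{2|\Omega|\,|\T|}{(2\pi h)^2}+\mO_\Omega(h^{-1}).
\]
\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec:pre} records the symmetry and the regularity of singular vectors.
Section \ref{sec:main} proves Theorem \ref{thm1}, except for \eqref{eq:mainz} in the case
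$U\equiv0$ of decoupled layers, which is in Appendix \ref{app}. It ends with the proof of
Theorem \ref{thm2}. Section \ref{sec:count} estimates $N(\tau_0^2)$ and proves Corollary
\ref{cor}.

\subsection{Notation and conventions}
We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and the scalar product of $L^2$ with
respect to Lebesgue measure.\footnote{Another smooth positive density $\varrho\,dx$ changes
norms and singular values by bounded factors. The only change in the proof of Theorem
\ref{thm1} is that one expands $\bar p_j/\varrho$ instead of $\bar p_j$ in step 3 of Lemma
\ref{lem:grad}.} The norms of $H^j$ and $C^j$ are the ordinary ones, without $h$. The
parameter $h$ is always small. Constants $C$ are independent of $h,L,R,\eta,\gamma,z$.
Powers of $h$ rarely matter, so we write
\[
 X\lesssim Y\quad\text{if}\quad X\le h^{-K}Y
 \ \text{ for some $K$ depending only on $U,\wt P_1,\wt P_2,\kappa$.}
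\]
For $\xi$ in the dual lattice $\Gamma^*$, the operator $\dd$ multiplies
$\e^{i\Rea(x\bar\xi)}$ by $h\xi$. Hence
\begin{equation}\label{eq:d}
 \|\dd f\|=\|\dd^*f\|=h\|\nabla f\| .
\end{equation}
Conjugation by $\e^{i\Rea(x\bar\xi)}$ shifts $z$ by $h\xi$ and preserves singular values.
We therefore assume throughout that $|z|=\dist(z,h\Gamma^*)\le Ch$.

\section{Singular values and singular vectors}\label{sec:pre}
\subsection{Size of the perturbation}
Weyl's law for $\wt P_1,\wt P_2$ gives $D\le C(L/h)^2$, and ellipticity gives
$\|Q_\gamma\|_{H^j}\le C_j(L/h)^j|\gamma|$. By \eqref{eq:hyp} and the embedding
$H^{j+2}\subset C^j$, we have for $\gamma\in B$
\begin{equation}\label{eq:size}
 \|\eta Q_\gamma\|_{C^1}\le Ch^2,\qquad \|\eta Q_\gamma\|_{C^6}\lesssim1,\qquad
 \|Q_k\|_{L^\infty}\lesssim1,\qquad D\lesssim1 .
\end{equation}
Testing on a constant vector shows that $t_1(A_\gamma\pm z)\le C$.

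\subsection{Symmetry}
For $u=(u_1,u_2)$ and $w=(w_1,w_2)$ define the bilinear form
\[
 [u,w]=\int_\T(u_1w_2-u_2w_1)\,dx=(u|\cG w),\qquad \cG w=(\bar w_2,-\bar w_1).
\]
In the sum $[A_\gamma u,w]+[u,A_\gamma w]$ the potentials cancel, and what remains is
$\int\dd(u_1w_2-u_2w_1)\,dx=0$. Thus
\begin{equation}\label{eq:skew}
 [(A_\gamma-z)u,w]=-[u,(A_\gamma+z)w].
\end{equation}
Equivalently, $(A_\gamma-z)^*\cG=-\cG(A_\gamma+z)$. The map $\cG$ is anti-unitary. The
operator $A_\gamma-z:H^1\to L^2$ is a compact perturbation of $\dd$, so it has index $0$
and the same smallest singular value as its adjoint. Hence
$t_1(A_\gamma+z)=t_1(A_\gamma-z)$.

\subsection{Minimizing pairs}
We call $(u,w)$ a \emph{minimizing pair} at $\gamma\in B$ if
\[
 \|u\|=\|w\|=1,\qquad \|(A_\gamma-z)u\|=\|(A_\gamma+z)w\|=t_1(A_\gamma-z).
\]
Such pairs exist because $H^1\subset L^2$ is compact. \emph{For $z=0$ we may take $w=u$.}

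A minimizer satisfies $\|\dd u\|\le C$ and $(A_\gamma-z)^*(A_\gamma-z)u=t_1^2u$. This
equation expresses $h^2\Delta u$ as a first order operator applied to $u$, with
coefficients controlled by \eqref{eq:size}. So $\|u\|_{H^{j+1}}\lesssim\|u\|_{H^j}$ for
$0\le j\le5$, and likewise for $w$. We conclude that
\begin{equation}\label{eq:reg}
 \|u\|_{H^6}+\|w\|_{H^6}\lesssim1,\qquad\text{and so}\qquad
 \|u\|_{C^1}+\|w\|_{C^1}\lesssim1 .
\end{equation}
Finally, we put
\begin{equation}\label{eq:g}
 g(u,w)=\max_{1\le k\le D}\bigl|[Q_ku,w]\bigr|,\qquad\text{and note that}\qquad
 [Q_\gamma u,w]=\int_\T(q^1_\alpha u_2w_2+q^2_\beta u_1w_1)\,dx .
\end{equation}
The number $\eta g$ plays the role of the size of $\nabla_\gamma t_1$, but we never need
to differentiate $t_1$.

\section{Lower bounds on the smallest singular value}\label{sec:main}
\subsection{Biorthogonality along lines}
The only property of the law \eqref{eq:law} that we use is the following.

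\begin{lem}\label{lem:slice}
Let $\cE\subset B$ be a Borel set and $e$ a unit vector. If every real line parallel to
$e$ meets $\cE$ in a set of length at most $\ell$, then $\prob(\cE)\lesssim\ell$.
\end{lem}
\begin{proof}
Let $\Phi=Z^{-1}\e^\phi$. On a chord of $B$ parallel to $e$, the maximum of $\Phi$ is at
most its value at an endpoint plus the integral of $|\nabla\Phi|$ over the chord. By
Fubini's theorem,
$\prob(\cE)\le\ell\,(\int_{\partial B}\Phi+\int_B|\nabla\Phi|)$. Here
$\int_B|\nabla\Phi|\le h^{-\kappa}$, and
$\int_{\partial B}\Phi=R^{-1}\int_B\operatorname{div}(\Phi\gamma)\le2D+h^{-\kappa}$.
\end{proof}

Let $\cE(t,\sigma)$ be the set of $\gamma\in B$ such that $t_1(A_\gamma-z)\le t$ and
$g(u,w)\ge\sigma$ for some minimizing pair at $\gamma$.

\begin{prop}\label{prop:line}
For $t>0$ and $0<\sigma\le1$ we have
$\prob(\cE(t,\sigma))\lesssim\eta^{-1}\sigma^{-2}t$.
\end{prop}
\begin{proof}
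Write $\cE(t,\sigma)=\bigcup_{k=1}^D\cE_k$, where in $\cE_k$ we require
$|[Q_ku,w]|\ge\sigma$. These sets are closed, by \eqref{eq:reg} and the compactness of
$H^6\subset H^1$. Fix $k$ and a real line in the $k$-th coordinate direction. On this line
$A_\gamma=A+\eta\lambda Q_k$, with $A$ fixed and $\lambda\in\R$.

Let $\Lambda\ge1$. Let $\Pi$ be the projection of $L^2(\T;\C^2)$ onto the Fourier modes
$|\xi|\le\Lambda$, and let $n\le C\Lambda^2$ be its rank. Suppose that the line contains
$n+1$ points $\lambda_0,\dots,\lambda_n$ of $\cE_k$ at mutual distances greater than
$r=4nt/(\eta\sigma)$. Let $(u^i,w^i)$ be corresponding minimizing pairs, with
$|[Q_ku^i,w^i]|\ge\sigma$. By \eqref{eq:skew},
\[
 \eta(\lambda_i-\lambda_j)[Q_ku^i,w^j]
 =[(A+\eta\lambda_iQ_k-z)u^i,w^j]+[u^i,(A+\eta\lambda_jQ_k+z)w^j].
\]
The right hand side has modulus at most $2t$. Hence $|[Q_ku^i,w^j]|<\sigma/(2n)$ for
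$i\ne j$.

The $n+1$ vectors $\Pi u^i$ are linearly dependent. So there is $v=\sum c_iu^i$ with
$\Pi v=0$ and $\max|c_i|=c_j=1$ for some $j$. By \eqref{eq:size} and \eqref{eq:reg},
\[
 \frac\sigma2<\bigl|[Q_kv,w^j]\bigr|\le\|Q_k\|_{L^\infty}\,\Lambda^{-6}\|v\|_{H^6}
 \le h^{-K}\Lambda^{-4},
\]
with $K$ independent of $\Lambda$. For $\Lambda=(2h^{-K}/\sigma)^{1/4}$ this is a
contradiction. With this choice of $\Lambda$, the part of $\cE_k$ on the line is therefore
covered by $n$ intervals of length $2r$. Since $n^2\lesssim\sigma^{-1}$, their total
length is $\lesssim\eta^{-1}\sigma^{-2}t$. Now apply Lemma \ref{lem:slice} and sum over
$k$.
\end{proof}

\subsection{A lower bound on the gradient}
By \eqref{eq:g}, the quantity $g(u,w)$ measures the low frequency part of $u_1w_1$ and
$u_2w_2$. The differential equations for these products show that the high frequency part
is negligible.

\begin{lem}\label{lem:grad}
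Let $(u,w)$ be a minimizing pair at $\gamma\in B$. If $w=u$, or if $U\not\equiv0$, then
\[
 \ov\lesssim g(u,w)+t_1(A_\gamma-z).
\]
\end{lem}
\begin{proof}
1. Write $A_\gamma=\left(\begin{smallmatrix}\dd&a\\b&\dd\end{smallmatrix}\right)$. By
\eqref{eq:size}, $\|a\|_{C^1}+\|b\|_{C^1}\le C$. Put
\[
 p_1=u_1w_1,\qquad p_2=u_2w_2,\qquad m=u_1w_2+u_2w_1 .
\]
In the Leibniz rule the terms containing $z$ cancel, and we get
\begin{equation}\label{eq:sys}
 \dd p_1=-am+r_1,\qquad \dd p_2=-bm+r_2,\qquad \dd m=-2bp_1-2ap_2+r_3 .
\end{equation}
Here $|r_j|\le|(A_\gamma-z)u|\,|w|+|u|\,|(A_\gamma+z)w|$, so
$\|r_j\|\lesssim t_1(A_\gamma-z)$ by \eqref{eq:reg}. Let
\[
 X=\|p_1\|+\|p_2\|+\|r_1\|+\|r_2\|+\|r_3\|,\qquad Y=\|am\|+\|bm\| .
\]

2. We claim that
\begin{equation}\label{eq:claim}
 Y+h\|m\|\le CX .
\end{equation}
If $w=u$ this is immediate, since then $|m|\le|p_1|+|p_2|$. Suppose that $U\not\equiv0$,
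so that $\|a\|\ge1/C$. By \eqref{eq:sys}, $\|\dd m\|\le CX$. If $m_0$ is the mean of $m$,
then \eqref{eq:d} and Poincar\'e's inequality give $\|m-m_0\|\le CX/h$. Also
$|m_0|\,\|a\|\le Y+C\|m-m_0\|$. Hence
\begin{equation}\label{eq:m}
 h\|m\|\le C(X+Y),\qquad\text{and so}\qquad
 \|\dd(am)\|\le Ch\|m\|+C\|\dd m\|\le C(X+Y).
\end{equation}
By \eqref{eq:sys} and \eqref{eq:d},
\[
 \|am\|^2=(r_1|am)-(p_1|\dd^*(am))\le CX(X+Y).
\]
The same bound holds for $bm$. Thus $Y^2\le CX(X+Y)$, which gives $Y\le CX$. Together with
\eqref{eq:m} this proves \eqref{eq:claim}.

3. By \eqref{eq:sys}, \eqref{eq:claim} and \eqref{eq:d}, we have $h\|p_j\|_{H^1}\le CX$.
Expand $\bar p_2$ in the basis $(\psi^1_n)$. By \eqref{eq:g}, the coefficients with
$\mu_{n,1}\le L$ have modulus at most $g=g(u,w)$. Therefore
\[
 \|p_2\|^2\le Dg^2+L^{-2}(h^2\wt P_1\bar p_2|\bar p_2)\le Dg^2+CL^{-2}X^2 .
\]
The same holds for $p_1$, using the basis $(\psi^2_n)$. So
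$X\le2\sqrt D\,g+CX/L+\sum\|r_j\|$. For $L_0\ge2C$ the middle term is absorbed, and
$X\lesssim g+t_1(A_\gamma-z)$.

Finally, $|u_1w_2|^2+|u_2w_1|^2\le|m|^2+2|p_1||p_2|$, so that
$|u||w|\le|p_1|+|p_2|+|m|$. By \eqref{eq:claim}, the $L^2$ norm of the right hand side is
at most $CX/h$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main0}]
Let $z=0$ and $w=u$. By the Cauchy--Schwarz inequality,
$\|\,|u|^2\|\ge|\T|^{-1/2}$. So Lemma \ref{lem:grad} gives
$g(u,u)+t_1(A_\gamma)\ge2h^{K_1}$ for some $K_1>0$. For $t\le h^{K_1}$, the event
$t_1(A_\gamma)\le t$ is thus contained in $\cE(t,h^{K_1})$, and Proposition
\ref{prop:line} applies. For $t>h^{K_1}$ the bound is trivial, as $\eta\le1$.
\end{proof}

\subsection{Changing the quasi-momentum}
The symmetry \eqref{eq:skew} exchanges $z$ and $-z$. For $z\ne0$ we therefore cannot take
$w=u$, a point which \cite[Remark 3.1]{BOV24} does not address. The next lemma shows that
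$u$ and $w$ still overlap, unless $t_1(A_\gamma)$ is small.

\begin{lem}\label{lem:theta}
For every minimizing pair $(u,w)$ at $\gamma\in B$,
\[
 t_1(A_\gamma)\lesssim\ov+t_1(A_\gamma-z).
\]
\end{lem}
\begin{proof}
The Jacobi theta function $\theta(\zeta)=\vartheta_1(\pi\zeta|\omega)$ is entire, its
zeros are simple and form the lattice $\Z\oplus\omega\Z$, and
$\theta(\zeta+1)=-\theta(\zeta)$,
$\theta(\zeta+\omega)=-\e^{-\pi i\omega-2\pi i\zeta}\theta(\zeta)$, see
\cite[Chapter XXI]{WW}. Let $x_0$ be a point where $|w|$ is maximal, and put
\[
 F(x)=\e^{2\pi(\zeta-\bar\zeta)z/h}\,\frac{\theta(\zeta+\sqrt3\,z/h)}{\theta(\zeta)},
 \qquad\zeta=\frac{x-x_0}{4\pi i}.
\]
Then $F$ is $\Gamma$-periodic, and $(\dd+z)F=0$ on $\T\setminus\{x_0\}$. Let
$x_1=x_0-4\pi i\sqrt3\,z/h$. Since $|z/h|\le C$, we have on $\T$
\[
 \frac1C\,\frac{\dist(x,x_1)}{\dist(x,x_0)}\le|F(x)|\le
 C\,\frac{\dist(x,x_1)}{\dist(x,x_0)} .
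\]
Let $\Delta_j$ be the disc with centre $x_j$ and radius $\rho=h^{K}$. By \eqref{eq:reg} we
can fix $K$ so large that $|w|\ge\frac12|\T|^{-1/2}$ on $\Delta_0$ and
$\int_{\Delta_0\cup\Delta_1}|u|^2\le\frac12$. Choose $\chi\in C^\infty(\T;[0,1])$ equal to
$0$ within distance $\rho/2$ of $x_0$ and to $1$ outside $\Delta_0$, with
$|\nabla\chi|\le C/\rho$. Then
\[
 A_\gamma(\chi Fu)=\chi F\,(A_\gamma-z)u+(\dd\chi)F\,u .
\]
Here $|\chi F|\lesssim1$. Also $|(\dd\chi)F|\lesssim|w|$, because $\dd\chi$ vanishes
outside $\Delta_0$. So the right hand side has norm $\lesssim t_1(A_\gamma-z)+\ov$. On the
other hand $|\chi F|\ge\rho/C$ outside $\Delta_0\cup\Delta_1$, so that
$1\lesssim\|\chi Fu\|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainz} for $U\not\equiv0$]
We may assume that $t\le1$. Suppose that $t_1(A_\gamma-z)\le t$. Then either
$\gamma\in\cE(t,t^{1/3})$, or a minimizing pair satisfies $g(u,w)<t^{1/3}$. In the second
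case Lemmas \ref{lem:grad} and \ref{lem:theta} give $t_1(A_\gamma)\lesssim t^{1/3}$. Both
events have probability $\lesssim\eta^{-1}t^{1/3}$, the first by Proposition
\ref{prop:line} and the second by \eqref{eq:main0}.
\end{proof}

\subsection{The exponential form of the bound}
\begin{proof}[Proof of Theorem \ref{thm2}]
Write the right hand side of \eqref{eq:BOV} as $1-\mathcal R$. Since
$CM\le h^{-2}\varepsilon_0(h)\le2CM$, $h^{-1}\le M$ and $\kappa_5\ge2$, we have
\begin{equation}\label{eq:R}
 M\varepsilon^{1/(C^2M)}\le\mathcal R\le2C^2M^{\kappa_5}\varepsilon^{1/(2C^2M)} .
\end{equation}
Suppose that $N\log\tau_0^{-1}\le C_2M\log M$, and take $C^2\ge6+2C_2$. By \eqref{eq:R}
there is nothing to prove unless $\log\varepsilon^{-1}\ge C^2M\log M$. For small $h$, the
threshold in \eqref{eq:BOV} is at most $\varepsilon\tau_0^{-N}$, and
$h^{-K}\eta^{-1}\le\e^M$. By \eqref{eq:mainz}, the complement of the event in
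\eqref{eq:BOV} has probability at most
\[
 \e^M\tau_0^{-N/3}\varepsilon^{1/3}\le\varepsilon^{1/6}\le\mathcal R .
\]

For the converse, take $\log\varepsilon^{-1}=2C^2(\kappa_5+1)M\log M$. For small $h$ this
value is allowed, and $\mathcal R<1$ by \eqref{eq:R}. The event in \eqref{eq:BOV} is then
not empty. Since $t_1(D_h^\delta-z)=\mO(1)$, it follows that
$\varepsilon(C\tau_0)^{1-N}=\mO(1)$. As $C\tau_0\le\tau_0^{1/2}$, taking logarithms gives
\eqref{eq:N}.
\end{proof}

\section{Counting singular values and eigenvalues}\label{sec:count}
\subsection{Small singular values of the unperturbed operator}
This subsection serves only to check \eqref{eq:N} for the choice $N=N(\tau_0^2)$ made in
\cite{BOV24}. We use the standard wave packet method.

\begin{prop}\label{prop:N}
Suppose that $U\ne0$ almost everywhere and that $U(x)/U(-x)$ is integrable on $\T$. Then
$N(\tau_0^2)\le Ch^{-1}$ for $\tau_0\le\sqrt h$.
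\end{prop}

The hypothesis holds if the real differential of $U$ is invertible at every zero, since
then $1/U\in L^1$. This is the case for \eqref{eq:BM}. Indeed, in suitable affine
coordinates $U_{\mathrm{BM}}$ is a unimodular multiple of $1+\e^{iy_1}+\e^{iy_2}$, and at
a zero $\{\e^{iy_1},\e^{iy_2}\}=\{\omega,\bar\omega\}$ is a basis of $\C$ over $\R$.

\begin{proof}
Write $D_h=\dd+V$ and $d(y,\xi)=\xi+V(y)$. Fix a real $\chi\in C_c^\infty(\C)$ with
$\|\chi\|=1$, and view $\chi_y(x)=h^{-1/2}\chi((x-y)/\sqrt h)$ as a function on $\T$. By
Parseval's identity,
\[
 Tu(y,\xi)=|\T|^{-1/2}\int_\T\chi_y(x)u(x)\e^{-i\Rea(x\bar\xi)/h}\,dx
\]
defines an isometry into $L^2(\T\times h\Gamma^*;\C^2)$, with counting measure in $\xi$.
The identity
\[
 (\dd+V(y)-z)(\chi_yu)=\chi_y(D_h-z)u+(\dd\chi_y)u+\chi_y\,(V(y)-V)u
\]
gives $\|(d-z)Tu\|\le\|(D_h-z)u\|+C\sqrt h\,\|u\|$.

Let $e_1,\dots,e_N$ be orthonormal singular vectors with singular values at most
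$\sqrt h$. By Chebyshev's inequality, at least half of the mass of each $|Te_i|^2$ lies in
$\Sigma=\{(y,\xi):t_1(d(y,\xi)-z)\le C\sqrt h\}$, if $C$ is large. By Bessel's inequality,
$\sum_i|Te_i|^2\le2/|\T|$ pointwise. Hence $N\le C|\Sigma|$.

Fix $y$, and put $\zeta=\xi-z$, $\lambda^2=U(y)U(-y)$ and $\mu=|U(y)|+|U(-y)|$. Then
\[
 t_1(d-z)=\frac{|\zeta^2-\lambda^2|}{\|d-z\|}
 \ge\min_\pm|\zeta\pm\lambda|\;\frac{\max(|\zeta|,|\lambda|)}{|\zeta|+\mu}
 \ge\frac{\min_\pm|\zeta\pm\lambda|}{1+\mu/|\lambda|}.
\]
So at most $Ch^{-1}(1+\mu^2/|\lambda|^2)$ points $\xi\in h\Gamma^*$ satisfy
$(y,\xi)\in\Sigma$. By hypothesis, $\mu^2/|\lambda|^2$ is integrable in $y$.
\end{proof}

\begin{rem}\label{rem:counter}
The bound $N(\tau_0^2)=\mO(h^{-1})$ does not follow from \eqref{eq:symU} alone. The
isometries of $\C$ occurring in \eqref{eq:symU} generate a discrete group which does not
contain $x\mapsto-x$. For generic $x_0$ there is thus a smooth real invariant function
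$\chi$ equal to $1$ near $x_0$ and to $0$ near $-x_0$. Then $U=\chi U_{\mathrm{BM}}$
satisfies \eqref{eq:symU}, and on some disc $U(x)\ne0$ and $U(-x)=0$. For $f$ supported in
this disc,
\[
 D_h\bigl(f,\,-U^{-1}\dd f\bigr)=\bigl(0,\,-\dd(U^{-1}\dd f)\bigr).
\]
If $f$ is a bump function of width $C'h^{3/4}$, with $C'$ large, the right hand side has
norm at most $\sqrt h\,\|f\|$. There is room for $h^{-3/2}/C$ such bumps with disjoint
supports. So $N(\tau_0^2)\ge h^{-3/2}/C$ for $\tau_0=\sqrt h$ and $z=0$, and \eqref{eq:N}
fails. The discrepancy with \cite[Section 4.1]{BOV24} arises because the count there uses
the trace of $(d-z)^*(d-z)$ rather than its smallest eigenvalue. Theorem \ref{thm1} and
Corollary \ref{cor} hold for this $U$ as well.
\end{rem}

\subsection{Eigenvalues of the perturbed operator}
\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:main0}, $t_1(A_\gamma)>0$ almost surely. Then there is no flat band at zero
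energy, and $A_\gamma$ has a compact inverse, hence discrete spectrum.

For the count we repeat the deformation argument of \cite[Section 6]{BOV24}. Write
$A_\gamma=\dd+V$ and pick $z_0\notin h\Gamma^*\cup\Spec(A_\gamma)$. Since
$(\dd-z_0)^{-1}V$ is compact, $\dd+\rho V-z_0$ is invertible for all $\rho\in\C$ outside a
closed discrete set, which contains neither $0$ nor $1$. Along a path from $0$ to $1$
avoiding this set, the spectrum of $\dd+\rho V$ is discrete, is $h\Gamma^*$-periodic and
moves continuously. The number of eigenvalues in $\C/h\Gamma^*$, with algebraic
multiplicity, is therefore constant. It equals $2$ at $\rho=0$. A cell of $h\Gamma^*$ has
area $(2\pi h)^2/|\T|$, and $\mO_\Omega(h^{-1})$ cells meet $\partial\Omega$.
\end{proof}

\appendix
\section{Decoupled layers}\label{app}
We prove \eqref{eq:mainz} for $U\equiv0$. Now $A_\gamma=\dd+V$ with
$V=\eta Q_\gamma=\mO(h^2)$. We may assume that $t\le h^2$. Since
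$t_1(A_\gamma-z)\ge|z|-Ch^2$, we may also assume that $|z|\le h^{3/2}$.

Let $\Pi$ be the projection onto the constant vectors. The compression of $A_\gamma-z$ to
$\ker\Pi$ has an inverse $G=\mO(h^{-1})$, which we extend by zero. The Schur complement is
the $2\times2$ matrix $E=-z+\Pi(V-VGV)\Pi=\mO(h^{3/2})$. If $E$ is invertible, then
\[
 (A_\gamma-z)^{-1}=G+(1-GV)\Pi E^{-1}\Pi(1-VG)=\mO(\|E^{-1}\|).
\]
Hence $|\det E|\le Ct_1(A_\gamma-z)$ in all cases.

For $j=1,2$, some fixed eigenspace of $\wt P_j$ is not orthogonal to the constants. It
contains a basis function $\psi^j_{n_j}$ which is bounded by $C$ and whose mean has
modulus at least $1/C$. Let $e$ be the normalized sum of the two corresponding coordinate
vectors. Then $Q_e=\mO(1)$ and $|\det(\Pi Q_e\Pi)|\ge1/C$. On a chord
$\gamma=\gamma_0+\lambda e/\eta$ of $B$, differentiation in $\lambda\in\R$ gives
$E'=\Pi Q_e\Pi+\mO(h)$ and $E''=\mO(h^{-1})$. Thus
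\[
 (\det E)''=2\det(\Pi Q_e\Pi)+\mO(h^{1/2}).
\]
For a suitable unimodular constant $c$, the function $\Rea(c\det E)$ therefore has second
derivative at least $1/C$ on the chord. So $|\det E|\le Ct$ only for $\lambda$ in a set of
length $\mO(\sqrt t)$. Lemma \ref{lem:slice} gives
$\prob(t_1(A_\gamma-z)\le t)\lesssim\eta^{-1}\sqrt t$, which implies \eqref{eq:mainz}.
\qed

\end{document}
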